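\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Fractional diffusion limit for Fokker--Planck with heavy tail equilibria: an explicit test function in dimension 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of G.~Lebeau and M.~Puel \cite{LP}: for $1<\beta<5$, the one-dimensional kinetic Fokker--Planck equation with equilibrium $(1+v^2)^{-\beta/2}$ has a fractional diffusion limit of order $(\beta+1)/3$, with an explicit coefficient. The proof tests the equation against one explicit function and uses the energy identity. It requires no spectral theory and no stochastic calculus, and it treats all $\beta\in\,]1,5[$ at once.
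\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}

Let $\beta>1$ and $\omega(v)=(1+v^2)^{\beta/2}$. Let $F=C_\beta^2/\omega$, where $C_\beta$ is chosen so that $\int_\RR F\,dv=1$. We study the limit $\eps\to0$ in the Cauchy problem
\begin{equation}\label{fp}
\theta(\eps)\,\partial_tf^\eps+\eps v\,\partial_xf^\eps
=\partial_v\Big(F\,\partial_v\frac{f^\eps}{F}\Big),
\qquad f^\eps|_{t=0}=f_0,\qquad (x,v)\in\RR^2 .
\end{equation}
Collisions drive $f^\eps$ towards a local equilibrium $\rho(t,x)F(v)$. The question is to find the time scale $\theta(\eps)$ on which $\rho$ moves, and the equation that it obeys.

For $\beta<5$ the answer is decided by velocities of size $\eps^{-1/3}$, at which transport and collisions have equal strength. Lebeau and Puel capture these velocities by constructing an eigenfunction of the full operator, which they use as a test function. That construction takes up most of their paper.

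We show that no eigenfunction is needed. If $F$ is replaced by the pure power $|v|^{-\beta}$, the stationary equation has an explicit solution, and we use this solution, without any correction, as a test function for \eqref{fp}. It leaves a residual in closed form, carried essentially by velocities of order one. There the energy estimate forces $f^\eps/F$ to be almost constant in $v$. Hence only the integral of the residual matters, and this integral gives the symbol of the limit operator.

\medskip
\noindent{\bf Outline of the paper.}
The rest of this section reviews earlier work, states the theorem and fixes the notation. Section~\ref{sectest} introduces the test function and computes the diffusion coefficient. Section~\ref{secmoment} passes to the limit.

\subsection{Previous results}

\noindent{\bf Functional setting.}
As in \cite{NP,LP}, let $Y^2_\omega=L^2(\RR^2,\omega\,dx\,dv)$ and
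\[
V=\Big\{f:\ \int_\RR\Big(|f|^2\omega+\frac{|\partial_v(f\omega)|^2}{\omega}\Big)dv<\infty\Big\}.
\]
For $f_0\in Y^2_\omega$ and $T>0$, problem \eqref{fp} has exactly one solution in the class
\[
Y=\big\{f\in L^2([0,T]\times\RR;V):\
\theta(\eps)\partial_tf+\eps v\,\partial_xf\in L^2([0,T]\times\RR;V')\big\},
\]
see \cite{NP}. We shall use only that this solution lies in $L^2([0,T]\times\RR;V)$ and solves the Cauchy problem in the sense of distributions.

\medskip
\noindent{\bf Classical diffusion, $\beta\ge5$.}
The limit is a heat equation. This is due to Nasreddine and Puel \cite{NP} for $\beta>5$, with $\theta(\eps)=\eps^2$, and to Cattiaux, Nasreddine and Puel \cite{CNP} for $\beta=5$, with $\theta(\eps)=\eps^2\ln(1/\eps)$.

\medskip
\noindent{\bf Fractional diffusion, spectral proofs.}
Lebeau and Puel \cite{LP} treated $\beta\in\,]1,5[\,\setminus\{2,3,4\}$. They build the eigenfunction on each half-line by two fixed point arguments, starting from the Airy function, and then solve a connection problem at $v=0$. Bouin and Mouhot \cite{BM} obtain a ``fluid mode'' from a weighted spectral gap, in any dimension and for several collision operators. Dechicha and Puel \cite{DP} and Dechicha \cite{De} obtain an eigenpair, also in any dimension, from the implicit function theorem. Each of these proofs solves an eigenvalue problem and then studies the asymptotics of its solution.

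\medskip
\noindent{\bf Fractional diffusion, probabilistic proofs.}
The shortest earlier proof known to us is that of Fournier and Tardif \cite{FT1}, extended in \cite{FT2,Be}. They write the velocity as a function of a time-changed Brownian motion and show that the time change converges to an inverse local time. A theorem of Biane and Yor \cite{BY} then supplies the stable limit and its constant. Further arguments handle general initial data and the decoupling of position and velocity. Their results cover all $\beta>0$ and more general equilibria, which we do not consider here.

\medskip
\noindent{\bf Ideas borrowed from earlier work.}
The use of an $\eps$-dependent test function to derive fractional diffusion is the moment method of Mellet \cite{Me}, applied to \eqref{fp} in \cite{LP}. The pure power model also comes from \cite{LP}: on the positive half-line, our test function is a rescaling of $s^{\beta/2}H_0(s)$ in their notation. The formula \eqref{defPhi} by which we define it is a classical integral for a modified Bessel function. In the form used here it is the Poisson formula of Stinga and Torrea \cite[Theorem 1.1]{ST} for the extension problem of Caffarelli and Silvestre \cite{CS}, with an imaginary number in place of the operator. Barkai, Aghion and Kessler \cite{BAK} had already met modified Bessel functions in this model, through the area under a Bessel excursion. Finally, the value at $v=0$ plays for us a role similar to that of the local time in \cite{FT1}.

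What we add is the exact residual \eqref{residual}, and the observation that the energy estimate is enough to exploit it.

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $1<\beta<5$, $\alpha=\frac{\beta+1}{3}$, $\theta(\eps)=\eps^\alpha$ and
\begin{equation}\label{kappa}
\kappa=\frac{3^{1-2\alpha}\,\pi\,C_\beta^2}{\Gamma(\alpha)^2\sin(\pi\alpha/2)}>0 .
\end{equation}
Let $f_0\in Y^2_\omega$, and let $f^\eps\in Y$ be the solution of \eqref{fp}. As $\eps\to0$, $f^\eps$ converges weakly star in $L^\infty([0,T];Y^2_\omega)$ to $\rho(t,x)F(v)$, where $\hat\rho(t,k)=\int e^{-ikx}\rho(t,x)\,dx$ is the unique solution of
\begin{equation}\label{limit}
\partial_t\hat\rho+\kappa|k|^\alpha\hat\rho=0,
\qquad \rho(0,\cdot)=\rho_0:=\int f_0\,dv .
\end{equation}
Moreover, $\rho^\eps=\int f^\eps dv$ converges to $\rho$ strongly in $L^\infty([0,T];L^2(\RR))$.
\end{theorem}

\begin{remark}
For $\beta\ne2$, the reflection formula $\Gamma(\alpha)\Gamma(1-\alpha)=\pi/\sin(\pi\alpha)$ gives
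\[
\kappa=2C_\beta^2(\beta+1)\,9^{-\alpha}\cos\Big(\frac{\pi\alpha}{2}\Big)
\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)},
\]
which is the constant of \cite{LP}. Theorem~\ref{main} therefore contains the main theorem of \cite{LP}. The additional hypotheses made there, namely $\beta\notin\{2,3,4\}$, $0\le f_0\in L^1$ and $f_0\omega\in L^\infty$, are not needed. The three exceptional values of $\beta$ were already covered by \cite{FT1}.
\end{remark}

\noindent{\bf Changing the unknown.}
We work with the complex Hilbert spaces
\[
L^2_F=L^2(\RR,F\,dv),\qquad H=\{u\in L^2_F:\ u'\in L^2_F\},
\]
and write $\|\cdot\|$ for the norm of $L^2_F$. By truncation and mollification, $C_c^\infty(\RR)$ is dense in $H$. We embed $L^2_F$ in $H'$ through the bracket $\langle u,\varphi\rangle=\int u\varphi F\,dv$. The operator
\[
Lu=\frac1F(Fu')'=u''-\frac{\beta v}{1+v^2}\,u'
\]
is bounded from $H$ to $H'$, with $\langle Lu,\varphi\rangle=-\int u'\varphi'F\,dv$.

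It is enough to prove the theorem along an arbitrary sequence $\eps\to0$ in $]0,1]$, which we now fix. Taking the Fourier transform in $x$, set
\[
u^\eps(t,v)=\frac{\hat f^\eps(t,k,v)}{F(v)},\qquad
u_0(v)=\frac{\hat f_0(k,v)}{F(v)},\qquad \eta=\eps k .
\]
By the theorems of Plancherel and Fubini, the following holds for almost every $k\ne0$ and every $\eps$ of the sequence: $u_0\in L^2_F$, $u^\eps\in L^2(0,T;H)$, and
\begin{equation}\label{equ}
\eps^\alpha\partial_tu^\eps=(L-i\eta v)u^\eps,\qquad u^\eps|_{t=0}=u_0,
\end{equation}
in the sense of distributions. We call such a frequency $k$ \emph{admissible}.

\medskip
\noindent{\bf Two standard facts.}
Beyond basic analysis, the proof uses only the following. The first is the Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{Te}: if $w\in L^2(0,T;H)$ and $\partial_tw\in L^2(0,T;H')$, then
\begin{equation}\label{lions}
w\in C([0,T];L^2_F)\quad\text{and}\quad
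\frac{d}{dt}\|w\|^2=2\Re\langle\partial_tw,\bar w\rangle .
\end{equation}
The second is the integral that normalizes the fractional Laplacian,
\begin{equation}\label{cosine}
\int_0^\infty\frac{1-\cos y}{y^{1+\alpha}}\,dy
=\frac{\pi}{2\,\Gamma(1+\alpha)\sin(\pi\alpha/2)},\qquad 0<\alpha<2 .
\end{equation}
It is \cite[(5.9.7)]{DLMF} after an integration by parts and the reflection formula.

\section{Study of the test function}\label{sectest}

We have $\frac23<\alpha<2$. We shall use the auxiliary exponent
\begin{equation}\label{defa}
a=\frac{\alpha+1}{3},\qquad\text{which satisfies}\qquad
\frac\alpha2<a<\min(1,\alpha).
\end{equation}
In this section, $C$ denotes constants that depend only on $\beta$.

\subsection{Large velocities: an explicit profile}

Let $d\nu(r)=\Gamma(\alpha)^{-1}r^{\alpha-1}e^{-r}dr$. This is a probability measure on $]0,\infty[$ with mean $\alpha$. For $z\in\RR$, define
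\begin{equation}\label{defPhi}
\Phi(z)=\int_0^\infty e^{-iz/r}\,d\nu(r),\qquad
\Psi(z)=\int_0^\infty(\alpha-r)\,e^{-iz/r}\,d\nu(r).
\end{equation}
Both functions are bounded and continuous, $\Phi(0)=1$, and $\Im\Psi$ is odd.

\begin{lemma}\label{profile}
\leavevmode
\begin{enumerate}
\item For $z\ne0$, we have $z\Phi'=\Psi$ and $z\Psi'=\alpha\Psi+iz\Phi$.
\item For all $z$, we have $|z\Phi(z)|\le C$ and $|\Psi(z)|\le C|z|^a$.
\item The function $S(z)=-|z|^{-\alpha}\Re\Psi(z)$ is bounded on $\RR\setminus\{0\}$, and
\[
\lim_{z\to0}S(z)=\ell:=\frac{\pi}{2\,\Gamma(\alpha)^2\sin(\pi\alpha/2)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $\pm z>0$, the substitution $r=|z|s$ gives
\[
\Phi(z)=\frac1{\Gamma(\alpha)}\int_0^\infty e^{\mp i/s}\,(|z|s)^\alpha e^{-|z|s}\,\frac{ds}{s}.
\]
We may apply $z\partial_z$ under this integral. It multiplies the integrand by $\alpha-|z|s$, so $z\Phi'=\Psi$. Next, differentiating $\Psi-\alpha\Phi=-\int re^{-iz/r}d\nu$ under the integral gives $\Psi'-\alpha\Phi'=i\Phi$, and we multiply by $z$.

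2. Since $\partial_re^{-iz/r}=izr^{-2}e^{-iz/r}$, an integration by parts gives
\[
iz\Phi(z)=-\frac1{\Gamma(\alpha)}\int_0^\infty e^{-iz/r}\,(r^{\alpha+1}e^{-r})'\,dr,
\]
which is bounded. Since $\nu$ has mean $\alpha$,
\begin{equation}\label{centered}
\Psi(z)=\int_0^\infty(\alpha-r)\,(e^{-iz/r}-1)\,d\nu(r).
\end{equation}
Now $|e^{-iz/r}-1|\le2|z|^ar^{-a}$ because $0<a<1$, and $\int|\alpha-r|\,r^{-a}d\nu<\infty$ because $a<\alpha$.

3. Take the real part of \eqref{centered} and substitute $r=|z|/y$:
\[
S(z)=\frac1{\Gamma(\alpha)}\int_0^\infty
\Big(\alpha-\frac{|z|}{y}\Big)e^{-|z|/y}\;\frac{1-\cos y}{y^{1+\alpha}}\,dy .
\]
The function $(\alpha-r)e^{-r}$ is bounded on $]0,\infty[$ and tends to $\alpha$ as $r\to0$. Both claims follow from \eqref{cosine} and dominated convergence.
\end{proof}

\subsection{Back to the full operator}

For $\eta\ne0$, our test function is
\[
\phi_\eta(v)=\Phi\Big(\frac{\eta v^3}{9}\Big),\qquad v\in\RR .
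\]
By dominated convergence,
\begin{equation}\label{toone}
\|\phi_\eta-1\|\to0\quad\text{as }\eta\to0 .
\end{equation}

\begin{proposition}\label{propres}
We have $\phi_\eta\in H$ and $v\phi_\eta\in L^2_F$. In the sense of distributions on $\RR$,
\begin{equation}\label{residual}
(L-i\eta v)\phi_\eta=R_\eta,\qquad\text{where}\quad
R_\eta(v)=\frac{3\beta}{v^2(1+v^2)}\,\Psi\Big(\frac{\eta v^3}{9}\Big).
\end{equation}
Moreover $R_\eta\in L^2_F$, so that \eqref{residual} also holds in $H'$.
\end{proposition}

\begin{proof}
Let $v\ne0$ and $z=\eta v^3/9$, so that $v\partial_v=3z\partial_z$. Point 1 of Lemma~\ref{profile} and the relation $9\alpha-3=3\beta$ give
\begin{equation}\label{derivs}
\phi_\eta'=\frac{3\Psi(z)}{v},\qquad
\phi_\eta''=\frac{9z\Psi'(z)-3\Psi(z)}{v^2}
=\frac{3\beta\,\Psi(z)}{v^2}+i\eta v\,\phi_\eta .
\end{equation}
Hence, for $v\neq0$,
\[
(L-i\eta v)\phi_\eta=3\beta\,\Psi(z)\Big(\frac1{v^2}-\frac1{1+v^2}\Big)=R_\eta .
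\]
Point 2 of the lemma gives $|\Psi(z)|\le C|\eta|^a|v|^{\alpha+1}$. Thus $\phi_\eta'\to0$ as $v\to0$, and $\phi_\eta''$ is locally integrable. No Dirac mass appears at the origin, and \eqref{residual} holds on $\RR$. The same bound gives
\begin{equation}\label{boundR}
|R_\eta(v)|\le C|\eta|^a\,\frac{|v|^{\alpha-1}}{1+v^2},
\end{equation}
so $R_\eta\in L^2_F$, because $\frac12<\alpha<2$. Finally, $\Phi$, $\Psi$ and $z\Phi$ are bounded. Hence, for fixed $\eta$, the functions $\phi_\eta$, $\phi'_\eta$ and $v\phi_\eta$ are bounded, and they belong to $L^2_F$.
\end{proof}

\begin{remark}
By \eqref{derivs}, $\phi_\eta''-\frac\beta v\phi_\eta'=i\eta v\phi_\eta$. This is the stationary equation for the equilibrium $|v|^{-\beta}$, which explains the choice of $\Phi$.
\end{remark}

\subsection{Computation of the diffusion coefficient}

The role of the eigenvalue in \cite{LP} is played here by the number
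\[
\mu(\eta)=-\int_\RR R_\eta F\,dv .
\]
We shall also use the following bound. For $u\in H$ and $v\in\RR$,
\begin{equation}\label{cs}
|u(v)-u(0)|\le\|u'\|\,\Big|\int_0^v\frac{ds}{F(s)}\Big|^{1/2}
\le\|u'\|\,\Big(\frac{|v|}{F(v)}\Big)^{1/2},
\end{equation}
by the Cauchy--Schwarz inequality and because $F$ decreases with $|v|$.

\begin{proposition}\label{propmu}
The number $\mu(\eta)$ is real, and $|\eta|^{-\alpha}\mu(\eta)\to\kappa$ as $\eta\to0$. For every $u\in H$,
\begin{equation}\label{key}
\big|\langle u,R_\eta\rangle+\mu(\eta)\,u(0)\big|\le C|\eta|^a\,\|u'\| .
\end{equation}
\end{proposition}

\begin{proof}
The function $\Im R_\eta$ is odd, so it does not contribute to $\mu(\eta)$. Since $3\alpha-2=\beta-1$, we get
\[
\frac{\mu(\eta)}{|\eta|^\alpha}
=3^{1-2\alpha}C_\beta^2\int_\RR S\Big(\frac{\eta v^3}{9}\Big)\,
\frac{\beta\,|v|^{\beta-1}}{(1+v^2)^{1+\beta/2}}\,dv .
\]
For $v>0$, the last fraction is the derivative of $v^\beta(1+v^2)^{-\beta/2}$, so its integral over $\RR$ equals $2$. By point 3 of Lemma~\ref{profile} and dominated convergence, the right-hand side tends to $3^{1-2\alpha}C_\beta^2\cdot2\ell=\kappa$.

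The left-hand side of \eqref{key} equals $|\int(u-u(0))R_\eta F\,dv|$. By \eqref{boundR} and \eqref{cs}, it is at most
\[
C|\eta|^a\,\|u'\|\int_\RR\frac{|v|^{\alpha-1/2}}{(1+v^2)^{1+\beta/4}}\,dv .
\]
This integral is finite, because $\alpha<2$ and $\beta>1$ imply $\alpha-\frac52-\frac\beta2<-1$.
\end{proof}

\section{Proof of Theorem \ref{main}: moment method}\label{secmoment}

Until the final step, $k$ is a fixed admissible frequency and $\eta=\eps k$. Constants may now depend on $T$, $k$ and $\|u_0\|$, but not on $\eps$.

\subsection{A priori estimates}

\begin{lemma}\label{lemenergy}
We have $u^\eps\in C([0,T];L^2_F)$ and, for $0\le t\le T$,
\begin{equation}\label{energy}
\|u^\eps(t)\|^2+\frac{2}{\eps^\alpha}\int_0^t\|\partial_vu^\eps(s)\|^2\,ds=\|u_0\|^2 .
\end{equation}
In particular, $\int_0^T\|\partial_vu^\eps\|\,dt\le C\eps^{\alpha/2}$.
\end{lemma}

\begin{proof}
Let $\tau=\eps^{-\alpha}\eta$ and $w=e^{i\tau tv}u^\eps$. For fixed $\eps$, multiplication by $e^{i\tau tv}$ is bounded on $H$, hence on $H'$, uniformly in $t\in[0,T]$. So $w\in L^2(0,T;H)$, and \eqref{equ} gives
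\[
\eps^\alpha\partial_tw=e^{i\tau tv}Lu^\eps\in L^2(0,T;H').
\]
We conclude by \eqref{lions}, since $\|w\|=\|u^\eps\|$ and
$\eps^\alpha\langle\partial_tw,\bar w\rangle=\langle Lu^\eps,\overline{u^\eps}\rangle=-\|\partial_vu^\eps\|^2$.
\end{proof}

Next we compare the density $\hat\rho^\eps(t,k)=\langle u^\eps(t),1\rangle$ with the value at zero velocity, $b^\eps(t)=u^\eps(t,0)$.

\begin{lemma}\label{lemtrace}
As $\eps\to0$, $\hat\rho^\eps(\cdot,k)-b^\eps\to0$ in $L^1(0,T)$.
\end{lemma}

\begin{proof}
Averaging \eqref{cs} over $|v|\le1$ gives $|b^\eps|\le C(\|u^\eps\|+\|\partial_vu^\eps\|)$, so $b^\eps$ is bounded in $L^1(0,T)$. Let $A>0$. We use \eqref{cs} for $|v|\le A$ and the Cauchy--Schwarz inequality for $|v|>A$:
\[
|\hat\rho^\eps-b^\eps|\le\int|u^\eps-b^\eps|F\,dv
\le C_A\|\partial_vu^\eps\|+\big(\|u^\eps\|+|b^\eps|\big)\Big(\int_{|v|>A}F\,dv\Big)^{1/2}.
\]
Integrate in time and use Lemma~\ref{lemenergy}. Then let $\eps\to0$, and finally $A\to\infty$.
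\end{proof}

\subsection{Passing to the limit}

\begin{proposition}\label{propconv}
As $\eps\to0$, $\hat\rho^\eps(t,k)\to e^{-\kappa|k|^\alpha t}\hat\rho_0(k)$, uniformly in $t\in[0,T]$.
\end{proposition}

\begin{proof}
Consider the moment $m^\eps(t)=\langle u^\eps(t),\phi_\eta\rangle$. By \eqref{energy} and \eqref{toone},
\begin{equation}\label{mrho}
\sup_{0\le t\le T}|m^\eps(t)-\hat\rho^\eps(t,k)|\le\|u_0\|\,\|\phi_\eta-1\|\to0 .
\end{equation}
For $\varphi\in C_c^\infty(\RR)$, equation \eqref{equ} reads
\[
\eps^\alpha\langle u^\eps(t)-u_0,\varphi\rangle
=-\int_0^t\!\!\int_\RR\big(\partial_vu^\eps\,\varphi'+i\eta v\,u^\eps\varphi\big)F\,dv\,ds .
\]
By truncation and mollification, this remains true for all $\varphi\in H$ with $v\varphi\in L^2_F$. We take $\varphi=\phi_\eta$. By Proposition~\ref{propres}, the right-hand side becomes $\int_0^t\langle u^\eps,R_\eta\rangle\,ds$. So $m^\eps$ is absolutely continuous, and
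\[
\frac{dm^\eps}{dt}=\eps^{-\alpha}\langle u^\eps,R_\eta\rangle .
\]
Set $\lambda_\eps=\eps^{-\alpha}\mu(\eps k)$ and $g^\eps=\frac{dm^\eps}{dt}+\lambda_\eps m^\eps$. Proposition~\ref{propmu} shows that $\lambda_\eps\to\kappa|k|^\alpha$ and that
\[
|g^\eps|\le|\lambda_\eps|\,|m^\eps-b^\eps|+C\eps^{a-\alpha}\|\partial_vu^\eps\| .
\]
The first term tends to $0$ in $L^1(0,T)$, by \eqref{mrho} and Lemma~\ref{lemtrace}. By Lemma~\ref{lemenergy}, the second has $L^1$ norm at most $C\eps^{a-\alpha/2}$, which tends to $0$ by \eqref{defa}. Also $m^\eps(0)\to\hat\rho_0(k)$, by \eqref{mrho}. Therefore
\[
m^\eps(t)=e^{-\lambda_\eps t}m^\eps(0)+\int_0^te^{-\lambda_\eps(t-s)}g^\eps(s)\,ds
\ \longrightarrow\ e^{-\kappa|k|^\alpha t}\hat\rho_0(k)
\]
uniformly on $[0,T]$. By \eqref{mrho}, $\hat\rho^\eps(\cdot,k)$ has the same limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The solution of \eqref{limit} is $\hat\rho(t,k)=e^{-\kappa|k|^\alpha t}\hat\rho_0(k)$. By Proposition~\ref{propconv}, $\sup_t|\hat\rho^\eps-\hat\rho|$ tends to $0$ for almost every $k$. By \eqref{energy} it is at most $2\|u_0\|$, which is square integrable in $k$ because $f_0\in Y^2_\omega$. Dominated convergence and Plancherel's theorem give $\rho^\eps\to\rho$ in $L^\infty([0,T];L^2(\RR))$.

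Now integrate \eqref{energy} in $k$. We find that $h^\eps=f^\eps/F$ is bounded in $L^\infty([0,T];L^2(F\,dx\,dv))$ and that $\partial_vh^\eps\to0$ in $L^2(F\,dt\,dx\,dv)$. Thus every weak star limit $h$ of a subsequence is independent of $v$. Testing against functions of $(t,x)$ alone, and using $\int h^\eps F\,dv=\rho^\eps\to\rho$, we get $h=\rho$. So the whole sequence $h^\eps$ converges weakly star to $\rho$. Equivalently, $f^\eps$ converges weakly star to $\rho F$ in $L^\infty([0,T];Y^2_\omega)$.
\end{proof}

\begin{thebibliography}{DLMF}

\bibitem[BAK]{BAK} E. Barkai, E. Aghion and D. A. Kessler.
From the area under the Bessel excursion to anomalous diffusion of cold atoms.
\emph{Phys. Rev. X} 4 (2014), 021036. arXiv:1406.1982.

\bibitem[Be]{Be} L. B\'ethencourt.
Stable limit theorems for additive functionals of one-dimensional diffusion processes.
arXiv:2104.06027.

\bibitem[BM]{BM} \'E. Bouin and C. Mouhot.
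Quantitative fluid approximation in transport theory: a unified approach.
\emph{Probab. Math. Phys.} 3 (2022). arXiv:2011.07836.

\bibitem[BY]{BY} Ph. Biane and M. Yor.
Valeurs principales associ\'ees aux temps locaux browniens.
\emph{Bull. Sci. Math.} 111 (1987), 23--101.

\bibitem[CNP]{CNP} P. Cattiaux, E. Nasreddine and M. Puel.
Diffusion limit for kinetic Fokker--Planck equation with heavy tails equilibria: the critical case.
\emph{Kinet. Relat. Models} 12 (2019).

\bibitem[CS]{CS} L. Caffarelli and L. Silvestre.
An extension problem related to the fractional Laplacian.
\emph{Comm. Partial Differential Equations} 32 (2007), 1245--1260.

\bibitem[De]{De} D. Dechicha.
On the spectral problem and fractional diffusion limit for Fokker--Planck with(-out) drift and for a general heavy tail equilibrium.
arXiv:2412.00865.

\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions}.
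\url{https://dlmf.nist.gov}.

\bibitem[DP]{DP} D. Dechicha and M. Puel.
Fractional diffusion for Fokker--Planck equation with heavy tail equilibrium: an \`a la Koch spectral method in any dimension.
\emph{Asymptot. Anal.} 136 (2024).

\bibitem[FT1]{FT1} N. Fournier and C. Tardif.
One dimensional critical kinetic Fokker--Planck equations, Bessel and stable processes.
\emph{Comm. Math. Phys.} 381 (2021). arXiv:1805.09728.

\bibitem[FT2]{FT2} N. Fournier and C. Tardif.
Anomalous diffusion for multi-dimensional critical kinetic Fokker--Planck equations.
\emph{Ann. Probab.} 48 (2020). arXiv:1812.06806.

\bibitem[LP]{LP} G. Lebeau and M. Puel.
Diffusion approximation for Fokker Planck with heavy tail equilibria: a spectral method in dimension 1.
\emph{Comm. Math. Phys.} 366 (2019), 709--735. arXiv:1711.03060.

\bibitem[Me]{Me} A. Mellet.
Fractional diffusion limit for collisional kinetic equations: a moments method.
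\emph{Indiana Univ. Math. J.} 59 (2010). arXiv:0910.1570.

\bibitem[NP]{NP} E. Nasreddine and M. Puel.
Diffusion limit of Fokker--Planck equation with heavy tail equilibria.
\emph{ESAIM Math. Model. Numer. Anal.} 49 (2015), 1--17.

\bibitem[ST]{ST} P. R. Stinga and J. L. Torrea.
Extension problem and Harnack's inequality for some fractional operators.
\emph{Comm. Partial Differential Equations} 35 (2010). arXiv:0910.2569.

\bibitem[Te]{Te} R. Temam.
\emph{Navier--Stokes Equations: Theory and Numerical Analysis}.
North-Holland, 1977.

\end{thebibliography}

\end{document}
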